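# A short proof that generic points in the Teichmüller space of the solenoid have no Teichmüller representative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein, Markovic and Šarić proved that, in the Teichmüller space of the universal hyperbolic solenoid, the points represented by Teichmüller maps form a set of first category. We deduce this from one elementary length–area inequality, which we prove directly and apply twice. The argument also shows that the set is σ-porous.

## 1. Introduction

Let $\mathcal H$ be Sullivan's universal hyperbolic solenoid [Su], and let $T(\mathcal H)$ be its Teichmüller space with the Teichmüller metric $d$. Let $X\subset T(\mathcal H)$ be the set of points represented by a Teichmüller map. Šarić [Ša] proved that such maps are uniquely extremal, and asked whether $X=T(\mathcal H)$. Epstein, Markovic and Šarić showed that, on the contrary, $X$ is of first Baire category [EMS, Theorem 1]. We give a short proof of their theorem, in a quantitative form.

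Let $\alpha$ be hyperbolic area on $\mathcal H$, normalized to have total mass 1. For an integer $N\ge1$, let $X_N$ be the set of points represented by a Teichmüller map whose quadratic differential $\psi$ satisfies
$$\int|\psi|=1,\qquad |\psi|\le N\alpha .$$
Holomorphic quadratic differentials on $\mathcal H$ are by definition continuous, and $\mathcal H$ is compact. Hence $X=\bigcup_N X_N$.

**Theorem.** *For every $N$, every open ball of radius $r\le1$ in $T(\mathcal H)$ contains an open ball of radius $r/6$ disjoint from $X_N$. In particular, each $X_N$ is nowhere dense and $X$ is of first category. Thus a generic point of $T(\mathcal H)$ has no Teichmüller representative.*

**The previous proof.** The only earlier proof I know is that of [EMS, §4]. It has four parts:

1. a stability lemma for holomorphic functions with nearly equal arguments (Lemma 4.1);
2. a proof that $X_N$ is relatively closed in $X$ (Proposition 4.2);
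3. holomorphic approximation of truncated differentials on cyclic covers (Lemma 4.3);
4. a proof that the Teichmüller differentials of certain perturbed points are unbounded.

It also relies on unique extremality, the Reich–Strebel inequality and Teichmüller contraction for the solenoid [Ša], and on a solenoidal version of the δ-inequality of Božin, Lakic, Marković and Mateljević.

**What is new.** We keep two ideas from [EMS]: the sets $X_N$, and the perturbation that increases the stretch on a small fraction of a long cyclic cover. We then compare the perturbed map directly with a hypothetical nearby Teichmüller map from $X_N$. The differential of that map gives little mass to the perturbed region, so its dilatation can hardly have increased. But a constant stretch is almost extremal on a long piece of a cyclic cover, so its dilatation must have increased.

Both statements are cases of the lemma in §3. None of the four parts above is needed, nor are any of the four results on which they rely. The uniform size of the holes, which makes $X$ σ-porous, is not in [EMS].

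The lemma is the classical averaging argument for Teichmüller's uniqueness theorem (see Bers [B]) with a slowly varying weight inserted. It is in the spirit of the theorems of Ohtake [Oh] and McMullen [M] that extremality persists in abelian and amenable covers. We do not use those theorems.

## 2. Definitions and standard facts

We use the setting of [EMS, §2].

**The solenoid.** Let $\Delta$ be the unit disc and $\Delta/G$ a closed hyperbolic surface. Let $\hat G$ be the profinite completion of $G$. Then
$$\mathcal H=(\Delta\times\hat G)/G,\qquad \gamma(z,t)=(\gamma z,t\gamma^{-1}).$$
Each disc $\Delta\times\{t\}$ projects bijectively onto a *leaf*, and every leaf is dense. We write $\rho$ for hyperbolic distance within a leaf. The solenoid projects onto every finite cover of $\Delta/G$. Functions, differentials and quasiconformal maps lift from these covers to $\mathcal H$.

**Integration.** A leafwise area form $\omega\ge0$ is integrated by lifting it to $\Delta\times\hat G$ and integrating over any Borel fundamental domain for $G$, using Haar measure on $\hat G$. For forms lifted from a finite cover, this is the integral over that cover divided by its degree.

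Suppose a homeomorphism $h$ of $\mathcal H$ maps each leaf quasiconformally onto itself. Then
$$\int h^*\omega=\int\omega. \tag{1}$$
Indeed, $h$ lifts to a Borel bijection $(z,t)\mapsto(h_t(z),t)$ commuting with $G$, which takes fundamental domains to fundamental domains.

**Maps.** A $Q$-quasiconformal map $f:\mathcal H\to Y$ is a homeomorphism onto a complex solenoid that is $Q$-quasiconformal on each leaf. We write $K_f$ for its *pointwise* dilatation. For $f,g:\mathcal H\to Y$, write $f\sim g$ if $g^{-1}\circ f$ preserves each leaf and is the identity on its circle at infinity. Homotopic maps satisfy $f\sim g$, since by compactness a homotopy moves points a bounded leafwise distance.

The points of $T(\mathcal H)$ are the smooth quasiconformal maps, modulo homotopy and conformal post-composition. As in [EMS], a non-smooth map $f$ represents the point $[g]$ if $f\sim g$. The distance $d([f],[g])$ is the infimum of $\log\|K_u\|_\infty$ over maps $u$ between the targets that respect the markings. In particular,
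$$d([f],[g])<s\quad\Longrightarrow\quad u\circ f\sim g\ \text{ for some $e^s$-quasiconformal } u. \tag{2}$$

Let $\varphi\ne0$ be a holomorphic quadratic differential on $\mathcal H$, and let $L\ge1$. We say that $f$ *stretches by $L$ along $\varphi$* on a set $E$ if its Beltrami coefficient on $E$ is
$$\frac{L-1}{L+1}\,\frac{|\varphi|}{\varphi}.$$
In a coordinate $x+iy$ with $\varphi=(dx+i\,dy)^2$, this says that $Df$ is $\operatorname{diag}(L,1)$ followed by a conformal linear map.

A *Teichmüller map* is one that stretches by a constant on all of $\mathcal H$. A coefficient of this form that is leafwise equivalent to a smooth one does come from a homeomorphism of solenoids. This is because normalized solutions of the Beltrami equation vary continuously under almost everywhere convergence of coefficients of norm at most $k<1$.

**Facts used.** Besides the basic analytic properties of planar quasiconformal maps [LV], we use the following.

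* **(A)** For each finite cover $S$ of $\Delta/G$, lifting gives a map $T(S)\to T(\mathcal H)$ that does not increase distances. The union of the images is dense [Su, NS].
* **(B)** Every point in the Teichmüller space of a closed surface is represented by a Teichmüller map (Teichmüller's existence theorem; see [B]).
* **(C)** For a nonzero holomorphic quadratic differential $\varphi$ on $\Delta$, a vertical segment is a shortest path between its endpoints in the flat metric $|\varphi|^{1/2}$ [St, §16].
* **(D)** A quasiconformal self-map of $\Delta$ that is the identity on $\partial\Delta$ moves each point a hyperbolic distance bounded in terms of its maximal dilatation. This holds because, for a given dilatation bound, these maps form a compact family invariant under Möbius conjugation.

## 3. A weighted length–area inequality

**Lemma.** *Let $\varphi$ be a holomorphic quadratic differential on $\mathcal H$ with $\int|\varphi|=1$, and let $Q\ge1$ and $\varepsilon>0$. There is $\eta>0$ with the following property.*

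*Let $w:\mathcal H\to[0,1]$ be continuous and $\eta$-Lipschitz for $\rho$ on each leaf. Let $f\sim g$ be $Q$-quasiconformal maps, and suppose $f$ stretches by $L\le Q$ along $\varphi$ on $\{w>0\}$. Then*
$$L\int w\,|\varphi|\ \le\ \int w\,K_g\,|\varphi|+\varepsilon. \tag{3}$$

For $w\equiv1$ every $\varepsilon>0$ is allowed, so in that case (3) holds with $\varepsilon=0$.

**Proof.** *Step 1: the vertical flow.* Let $\rho_\varphi$ be leafwise distance in the flat metric $|\varphi|^{1/2}$. There is a constant $a=a(\varphi)$ such that
$$\rho_\varphi\le a\rho,\qquad \rho\le a\rho_\varphi+1. \tag{4}$$
The first inequality holds because $\varphi$ is bounded.

For the second, note that $\varphi$ vanishes identically on no leaf, since leaves are dense. So each point is the centre of a closed annulus in its leaf, of outer radius less than $1/2$, on which $\varphi$ has no zeros. By continuity, $|\varphi|$ is bounded below on the same annulus in all nearby local leaves. Compactness of $\mathcal H$ now gives $c>0$ such that every path of flat length at most $c$ ends within hyperbolic distance 1 of its start. Cutting an arbitrary path into such pieces gives $\rho\le\rho_\varphi/c+1$.

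By (4), a vertical ray of finite flat length stays in a compact part of its leaf. It can therefore be continued unless it runs into a zero, and only countably many trajectories in each leaf do that. So almost every vertical unit vector $v$ is the initial velocity of a unit-speed vertical trajectory $\gamma_v:\mathbb R\to\mathcal H$.

The vertical unit vectors form a double cover of $\{\varphi\ne0\}$. Give this cover the probability measure $dv$ induced by $|\varphi|$. On $\Delta\times\hat G$, the flow $v\mapsto\gamma_v'(y)$ fixes $t$, is a translation in flat coordinates, and commutes with $G$. As in (1), it therefore preserves $dv$.

*Step 2: length.* Put $h=g^{-1}\circ f$. By (D), $h$ moves points a hyperbolic distance at most $R=R(Q)$, and hence a flat distance at most $aR$. Let $\lambda$ be the factor by which $Dh$ multiplies the flat length of vertical vectors.

Fix $\ell>0$. For almost every $v$, the map $h$ is absolutely continuous along $\gamma_v$. Then (C) and the triangle inequality give
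$$\int_0^\ell\lambda(\gamma_v(y))\,dy\ \ge\ \ell-2aR .$$
Let $m\in[0,1]$ be the minimum of $w$ on $\gamma_v([0,\ell])$. By (4), $m\ge w(\gamma_v(0))-\eta(a\ell+1)$. Hence
$$\frac1\ell\int_0^\ell (w\lambda)(\gamma_v(y))\,dy\ \ge\ m-\frac{2aR}{\ell}\ \ge\ w(\gamma_v(0))-\delta,
\qquad \delta:=\frac{2aR}{\ell}+\eta(a\ell+1).$$
Integrating against the invariant measure $dv$ gives $\int w\lambda|\varphi|\ge\int w|\varphi|-\delta$. Since $\lambda^2\ge2\lambda-1$, we obtain
$$\int w\lambda^2\,|\varphi|\ \ge\ \int w\,|\varphi|-2\delta. \tag{5}$$

*Step 3: area.* Let $J$ be the Jacobian of $h$ in the flat metric, so that $h^*|\varphi|=J|\varphi|$. At almost every $p\in\{w>0\}$, the map $Df$ multiplies the squared length of a vertical vector by its Jacobian divided by $L$. At $f(p)$, the map $D(g^{-1})$ multiplies squared lengths by at most $K_g(h(p))$ times its Jacobian. Thus
$$L\lambda^2\le(K_g\circ h)\,J\qquad\text{almost everywhere on }\{w>0\}.$$
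Using (1) and the bound $w\circ h^{-1}\le w+\eta R$, we get
$$L\int w\lambda^2|\varphi|\ \le\ \int w\,(K_g\circ h)\,J\,|\varphi|\ =\ \int (w\circ h^{-1})\,K_g\,|\varphi|\ \le\ \int wK_g|\varphi|+\eta RQ .$$
Together with (5), this proves (3) with error at most $Q(2\delta+\eta R)$. Choose first $\ell$ large and then $\eta$ small to make this at most $\varepsilon$. These choices depend only on $\varphi$, $Q$ and $\varepsilon$. ∎

## 4. Proof of the theorem

Fix $N$ and a ball of radius $r\le1$, and put $s=r/6$ and $M=16N$. By (A), there is a point $\tau$ within distance $s$ of the centre that is lifted from a finite cover $S_0$ of $\Delta/G$. It suffices to find $\sigma\in T(\mathcal H)$ with
$$d(\sigma,\tau)\le4s\qquad\text{and}\qquad d(\sigma,X_N)\ge s.$$

By (B), $\tau$ is represented by a map $F_0$ that stretches by some $K\ge1$ along a differential $\varphi$ lifted from $S_0$. (If $\tau$ is the basepoint, take $K=1$ and any nonzero $\varphi$ on $S_0$.) Normalize so that $\int|\varphi|=1$. Let $\eta$ be given by the lemma for this $\varphi$, with $Q=Ke^{4s}$ and $\varepsilon=s/M$.

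**A slowly varying bump with small support.** Choose a smooth map $\theta:S_0\to\mathbb R/\mathbb Z$ that is surjective on fundamental groups. For an integer $n\ge1$, the surface
$$S_1=\{(p,x)\in S_0\times(\mathbb R/Mn\mathbb Z):\ \theta(p)=x \bmod 1\}$$
is a connected cyclic cover of $S_0$. On it define the tent function
$$w(p,x)=\max\{0,\ 1-\operatorname{dist}(x,0)/n\}.$$
Its Lipschitz constant is at most $\operatorname{Lip}(\theta)/n$. Fix $n$ so large that this is at most $\eta$.

Consider the $M$ translates of $w$ under the deck transformations $x\mapsto x+jn$, $0\le j<M$. They sum to 1, and at most two of them are positive at any point. Deck transformations preserve both $|\varphi|$ and hyperbolic area. So, lifting $w$ to $\mathcal H$ and putting $E=\{w>0\}$, we have
$$\int w\,|\varphi|=\frac1M,\qquad \alpha(E)\le\frac2M=\frac1{8N}. \tag{6}$$

**The perturbation.** Solve the Beltrami equation on $S_1$ and lift to $\mathcal H$ to obtain a map $F$ that stretches along $\varphi$ by $Ke^{4s}$ on $E$, and by $K$ off $E$. Put $\sigma=[F]$. The map $F\circ F_0^{-1}$ is $e^{4s}$-quasiconformal, so $d(\sigma,\tau)\le4s$ by (A).

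Suppose that $d(\sigma,X_N)<s$. By (2), there are an $e^s$-quasiconformal map $u$ and a Teichmüller map $\Phi$ with
$$u\circ F\sim\Phi .$$
Here $\Phi$ stretches by some $L$ along a differential $\psi$ with $\int|\psi|=1$ and $|\psi|\le N\alpha$.

**First application of the lemma.** Apply it to $\Phi\sim u\circ F$, with differential $\psi$ and weight 1. By (6) we have $\int_E|\psi|\le1/8$. Also $e^{4s}-1\le8s$, because $4s\le1$. Hence
$$L\ \le\ \int K_{u\circ F}\,|\psi|\ \le\ e^sK\Big(1+(e^{4s}-1)\int_E|\psi|\Big)\ \le\ e^sK(1+s)\ \le\ Ke^{2s}.$$
Consequently $u^{-1}\circ\Phi$ is $Ke^{3s}$-quasiconformal.

**Second application of the lemma.** Apply it to $F\sim u^{-1}\circ\Phi$, with differential $\varphi$ and weight $w$. Both maps are $Q$-quasiconformal, and $F$ stretches by $Ke^{4s}$ on $\{w>0\}$. So (3) and (6) give
$$\frac{Ke^{4s}}{M}\ \le\ \frac{Ke^{3s}}{M}+\frac sM .$$
This is false, because $Ke^{3s}(e^s-1)>s$.

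Therefore $d(\sigma,X_N)\ge s$. The open ball of radius $s=r/6$ about $\sigma$ lies in the given ball and misses $X_N$. ∎
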